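\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\jet}{jet}
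\DeclareMathOperator{\ord}{ord}

\title[The optimal modulus in Atkin and Swinnerton-Dyer congruences]{The optimal modulus in Atkin and Swinnerton-Dyer congruences for meromorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, Long, and Saad proved congruences of Atkin and Swinnerton-Dyer type for meromorphic modular forms on finite index subgroups of $\SL_2(\Z)$, at primes which are large compared with the weight and at which the poles are unramified and remain distinct. We remove these restrictions, and we determine the best possible modulus for every weight, prime, and pole order. When the prime exceeds the weight, we compute the best modulus for an individual form. The main tool is a local-global principle, which shows that the modulus is governed by the poles and the supersingular points. It also implies that Scholl's congruences for noncongruence cusp forms keep their full modulus at small primes. Finally, we show that a conjecture of Zhang fails at $2$ and $3$, and we prove a corrected version in all weights.
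\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

The Fourier coefficients of a Hecke eigenform obey a three-term recursion at each prime $p$ not dividing the level. Around 1970, Atkin and Swinnerton-Dyer \cite{ASD} found that this recursion survives on noncongruence subgroups in the form of a congruence. For a one-dimensional space of weight $k$ cusp forms defined over $\Q$, it reads
\begin{equation}\label{eq:ASD}
a(mp^s)\equiv A_p\,a(mp^{s-1})\pm p^{k-1}a(mp^{s-2})\pmod{p^{(k-1)s}}.
\end{equation}
Scholl \cite{Scholl} proved \eqref{eq:ASD} for almost all $p$, together with a longer congruence for spaces of any dimension. Kazalicki and Scholl \cite{KS} later allowed poles at the cusps.

Forms with poles in the upper half-plane have attracted attention since the discovery of magnetic modular forms \cite{BZ}. Here is a typical prediction. Let $C/\Q$ be an elliptic curve with good reduction at $p$ such that $j(C)$ and $j(C)-1728$ are $p$-adic units, let $\alpha,\beta$ be its Frobenius eigenvalues, and write
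$$
\frac{E_4}{(j-j(C))^b}=\sum_{m\geq1}a(m)q^m,\qquad (1-\alpha^2T)(1-pT)(1-\beta^2T)=\sum_{i=0}^3B_iT^i.
$$
Zhang \cite[Conjecture 1.5]{Zhang} conjectured that for $1\le b\le 3$ and $m,s\geq1$,
\begin{equation}\label{eq:Zhang}
\sum_{i=0}^3B_i\,a(mp^{s-i})\equiv0\pmod{p^{3s-2-b}}.
\end{equation}
Allen, Long, and Saad \cite{ALS} established congruences of this shape on general finite index subgroups, for primes which are good for the weight and for the poles. For $X_1(N)$ and $p\geq\max\{5,k\}$, Bordignon \cite{Bordignon} gave another approach through rigid cohomology, and observed that the cohomology only sees the reductions of the poles. Related $U_p$-congruences for supersingular poles appear in \cite{BGKMR}. The purpose of this paper is to find the true modulus of the congruences of \cite{ALS}, with no condition relating $p$ to the weight or to the poles.

We work in the setting of \cite{Scholl,KS,ALS}. Let $K$ be a number field and let $X$ be a smooth projective model over $\mathfrak o_K[1/M]$ of the modular curve of a finite index subgroup of $\SL_2(\Z)$. It comes with a rational cusp $\infty$ and a finite morphism $\kappa$, \'etale away from the cusps, to $X(N)$ with $N\geq3$ or to $X_1(N)$ with $N\geq5$. Here $N\mid M$, and we use the models on which the standard cusp $\kappa(\infty)$ is rational. Let $Z\subset X$ be the cuspidal subscheme and put $Y=X\setminus Z$. Throughout, $k\geq3$.

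Fix \emph{any} prime $p\nmid M$ and a prime $\mathfrak p$ of $K$ above it, with residue field $\F=\F_{p^r}$. Put $W=W(\F)$ and $K_0=W[1/p]$, and normalize the valuation $v$ by $v(p)=1$. The cover $\kappa$ is tame by Abhyankar's lemma, and tame covers lift uniquely from the special fiber \cite{GM}. We may therefore regard $X$ as a curve over $W$, even if $\mathfrak p$ is ramified. We choose the parameter $t$ at $\infty$ so that $q=Dt^\nu$ with $D$ a Teichm\"uller representative. This rescaling absorbs the factors $\gamma_p$ of \cite{ALS}.

Let $f\neq0$ be a meromorphic modular form of weight $k$ on $X$ over a finite extension of $K_0$. We count a cusp at which $f$ does not vanish as a pole, and we let $S$ be the set of closed points of $X_\F$ to which the poles reduce. We write
$$
f=\sum_{m\in\Z}a_f(m)t^m,\qquad v(f)=\min_m v(a_f(m)),
$$
for the Laurent expansion of $f$ on a $p$-adic annulus $1-\varepsilon<|t|<1$. This is the usual Fourier expansion, unless a pole other than $\infty$ reduces to $\infty$. As usual, $a_f(m)=0$ for $m\notin\Z$.

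Our recurrence depends only on $S$. Let $P_\emptyset(T)\in\Z[T]$ be the characteristic polynomial of Frobenius on Scholl's $\ell$-adic representation, which has dimension $2\dim S_k(X)$. For a closed point $x$ whose residue field has $Nx$ elements, put
$$
P_x(T)=\prod_{i=0}^{k-2}\bigl(T-Nx\cdot\alpha_x^i\beta_x^{k-2-i}\bigr)\quad(x\in Y),\qquad
P_x(T)=T-\epsilon_x^k(Nx)^{k-1}\quad(x\in Z).
$$
Here $\alpha_x,\beta_x$ are the Frobenius eigenvalues of the elliptic curve above $x$, and $\epsilon_x=\pm1$ according as the degenerate fiber is split or not. Finally, put
$$
P_S(T)=P_\emptyset(T)\prod_{x\in S}P_x(T^{\deg x})\in\Z[T].
$$

\begin{definition}\label{def:shift}
A monic polynomial $R=\sum A_iT^i\in\overline{\Z}_p[T]$ \emph{annihilates} $f$ if there is a real number $\mu$ such that
\begin{equation}\label{eq:main}
\sum_i p^{r(k-1)i}A_i\,a_f\!\left(\frac{mp^s}{p^{ri}}\right)\equiv0\pmod{p^{(k-1)s+\mu}}\qquad\text{for all }m\neq0,\ s\geq0.
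\end{equation}
The largest such $\mu$ is the \emph{shift} $j_p(f)$. It does not depend on $R$ (see Lemma~\ref{lem:independent}).
\end{definition}

In this language, the main theorem of \cite{ALS} is as follows. Suppose that $p\nmid2(k-2)!$ is unramified in $K$, that $v(f)\geq0$, and that the poles are $K$-rational, have order at most $b$, and have distinct reductions in $Y$. Then $P_S$ annihilates $f$, and\footnote{We quote the exponent as it is proved in Proposition 3.5, Corollary 4.2, and Proposition 4.3 of \cite{ALS}. In their Theorem 1.1 it is printed with an additional factor $r$ and without the minus sign.}
\begin{equation}\label{eq:ALS}
j_p(f)\geq\begin{cases}k-b&\text{if }\dim S_k(X)=0\text{ and }b\le k-1,\\-v((b-1)!)&\text{otherwise.}\end{cases}
\end{equation}

The optimal bound turns out to involve multiple harmonic sums. Put
$$
\zeta_l(a,c)=\sum_{a<m_1<\dots<m_l\le c}\frac1{m_1\cdots m_l}\quad(l\geq1),\qquad \zeta_l(a,c)=1\quad(l\le0),
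$$
and define a nonincreasing function of $b\geq1$ by
\begin{equation}\label{eq:J}
J(b)=J_{k,p}(b)=\min\left\{v\!\left(\frac{p^i}{i!}\,\zeta_{k-1-i}(a,c)\right)\ :\ i\geq0,\ 0\le a\le c<b\right\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $p\nmid M$ and let $f$ be any meromorphic modular form of weight $k$ on $X$. Then $P_S$ annihilates $f$. If $v(f)\geq0$ and $S\subset Y$, then the following hold.
\begin{enumerate}
\item If the poles are defined over an unramified extension of $\Q_p$, have distinct reductions, and have order at most $b$, then
$$
j_p(f)\geq J(b).
$$
\item If the poles are defined over an extension of $\Q_p$ of ramification index $e$, and the orders of the poles with any given reduction add up to at most $b$, then
$$
j_p(f)\geq\min_{l\geq0}\Bigl(\frac le+J(b+l)\Bigr).
$$
\item Both bounds are optimal. For every $X,k,p,b$, and $e$, each of them is attained by a form defined over $\overline\Q$.
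\end{enumerate}
\end{theorem}

For every $p$ we have $J(b)=-(k-1)\log_pb+O_k(1)$. For $p\geq k$ there is a closed formula (see Lemma~\ref{lem:J}). If $dp^\lambda$ is the leading term of the base $p$ expansion of $b-1$, with $d=\lambda=0$ when $b=1$, then
\begin{equation}\label{eq:Jclosed}
J(b)=\max\{0,k-1-d\}-(k-1)\lambda.
\end{equation}
In particular $J(b)=k-b$ for $b\le k\le p$. Thus the cusp forms in \eqref{eq:ALS} cost nothing, and the loss caused by a pole of high order is logarithmic rather than linear.

\begin{example}\label{ex:table}
In weight $4$, the first values of $J(b)$ are
$$
\begin{array}{c|rrrr}
b&1&2&3&4\\\hline
p=2&1&1&0&-1\\
p=3&2&2&1&-1\\
p\geq5&3&2&1&0
\end{array}
$$
For $p=5$ and $b=626$, the bound \eqref{eq:ALS} is $-156$, whereas $J(b)=-10$.
\end{example}

Theorem~\ref{thm:main} describes the worst form with given pole orders. We can also compute the shift of an individual form. Enlarge $\F$ so that the points of $S$ are rational, and at each $x\in S$ choose a local parameter $\tau$ over $W$ and a generator $\omega$ of the Hodge bundle. Let $\partial=q\frac d{dq}$. Bol's operator $\partial^{k-1}$ maps weight $2-k$ to weight $k$, and it raises the order of a pole on $Y$ by exactly $k-1$. Hence, if we expand $f$ on an annulus $1-\varepsilon<|\tau|<1$ and reduce the negative powers of $\tau$ one at a time, we obtain
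\begin{equation}\label{eq:decomp}
f=\sum_{b=1}^{k-1}c_{x,b}\,\tau^{-b}\omega^k+\partial^{k-1}(y_x\,\omega^{2-k})+(\text{a power series in }\tau)\,\omega^k,
\end{equation}
where $y_x$ is a series in negative powers of $\tau$. At a cusp the same holds with all $c_{x,b}=0$.

\begin{theorem}\label{thm:exact}
Let $p\nmid M$ and $p>k$. If $p=k+1$, assume that some cusp lies outside $S$. Then
$$
j_p(f)=\min\bigl\{\,v(f)+k-1,\ \ v(c_{x,b})+k-b,\ \ v(y_x)\ :\ x\in S,\ 1\le b\le k-1\bigr\}.
$$
\end{theorem}

For instance, if $p>k$ and $b\le p$, then equality holds in Theorem~\ref{thm:main}(1) for \emph{every} form whose reduction has a pole of order $b$.

At ordinary poles there is a formula which is valid for all primes. If $x\in S$ is ordinary, let $Q$ be its Serre--Tate parameter, and regard $f$ as a function of $Q$ by means of the canonical generator of the Hodge bundle. For $z\in\Z_p$, let $\hat f(z)$ be the sum of the residues of $Q^zf\,dQ/Q$ at the poles reducing to $x$. Put $\hat f(z)=0$ for $z\in\Q_p\setminus\Z_p$, and define
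\begin{equation}\label{eq:psi}
\psi_x(z)=\frac1{z^{k-1}}\Bigl(\hat f(z)-\sum_{i=0}^{k-2}\frac{\hat f^{(i)}(0)}{i!}z^i\Bigr),\qquad v(\psi_x)=\min_{z\in\Q_p^\times}v(\psi_x(z)).
\end{equation}

\begin{theorem}\label{thm:ordinary}
Let $p\nmid M$, and suppose that $S$ contains no supersingular point. Let $\mu\le\infty$ be the minimum of $v(\psi_x)$ over the ordinary points of $S$ and of $v(y_x)$ over the cusps in $S$. Then
$$
\min\{\mu,\ v(f)+k-1\}\le j_p(f)\le\mu.
$$
\end{theorem}

This has content even when $S$ is empty. For integral holomorphic cusp forms, \cite{Scholl} and \cite[\S\S2, 6]{KS} give $j_p(f)\geq\min_{i\geq k-1}v(p^i/i!)$ when $p>k-2$. In fact small primes cause no loss at all.

\begin{cor}\label{cor:holomorphic}
If $f$ is a holomorphic cusp form with $v(f)\geq0$, then $j_p(f)\geq k-1$ for every $p\nmid M$. In particular, if $K=\Q$ and $\dim S_k(X)=1$, then \eqref{eq:ASD} holds for every $p\nmid M$.
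\end{cor}

We now return to \eqref{eq:Zhang}. In higher weight, following \cite{Zhang}, one removes the contribution of the cusp forms by means of Hecke operators.

\begin{cor}\label{cor:Zhang}
Let $C,p,\alpha,\beta$ be as in \eqref{eq:Zhang}. Let $g\in\Z[[q]]$ be a holomorphic modular form of weight $k$ on $\SL_2(\Z)$, and let $\mathcal T$ be a $\Z$-linear combination of Hecke operators which kills $S_k(\SL_2(\Z))$. For $b\geq1$, write
$$
\mathcal T\Bigl(\frac g{(j-j(C))^b}\Bigr)=\sum_{m\geq1}a(m)q^m,\qquad\prod_{i=0}^{k-2}(1-\alpha^i\beta^{k-2-i}T)=\sum_{i=0}^{k-1}B_iT^i.
$$
Then for all $m,s\geq1$,
$$
\sum_{i=0}^{k-1}B_i\,a(mp^{s-i})\equiv0\pmod{p^{(k-1)s-k(k-1)/2+J(b)}}.
$$
\end{cor}

By Example~\ref{ex:table}, this gives \eqref{eq:Zhang} for $p\geq5$, which is also within reach of \cite{ALS}, and for $p=3$ with $b\in\{2,3\}$. In Subsection~\ref{subsec:Zhang} we show that \eqref{eq:Zhang} is false for $E_4/(j-11)$ at both $p=2$ and $p=3$.

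The proofs start from the cohomological method of \cite{Scholl,KS,ALS}. We represent $f$ by a de Rham cocycle, and the characteristic polynomial of Frobenius turns it into a coboundary $\partial^{k-1}y$. The shift is the valuation of $y$. Since $y$ has negative weight, its valuation can be read off from its polar parts, so we never need the integral structure of the cohomology. This leads to a local-global principle
$$
j_p(f)=\min_x j_x(f),
$$
where $x$ runs over $S$, the cusps, and the supersingular points, and $j_x(f)$ depends only on the expansion of $f$ at $x$. At ordinary points, Serre--Tate coordinates turn $j_x(f)$ into a question about integer-valued polynomials. At supersingular points, a noncongruence curve cannot be distinguished from a congruence curve, and so we can import Hecke's exact recursions.

Section~\ref{sec:deRham} recalls the cohomology and its Frobenius. In Section~\ref{sec:meromorphic} we attach a cocycle to an arbitrary meromorphic form and deduce that $P_S$ annihilates it. Section~\ref{sec:localglobal} contains the local-global principle, and Section~\ref{sec:local} the computation of the local terms. The results above are assembled in Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives the counterexamples and describes what remains open.

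\section{de Rham cohomology and polar parts}\label{sec:deRham}

We put $n=k-2$. Until Section~\ref{sec:proofs}, all global forms are defined over $K_0$.

\subsection{Algebraic Theory}

We refer to \cite[\S2]{Scholl} and \cite[\S4]{KS} for the following constructions. Let $\bw$ be the Hodge bundle on $X$, and let $\cE\supset\bw$ be the canonical extension of the relative de Rham cohomology, with its Gauss--Manin connection $\nabla$. Put $\cE_n=\Sym^n\cE$ and $\cV=\cE_n[1/p]$. The Hodge filtration is $\Fil^i=\bw^i\cdot\cE_{n-i}$, and we let $\pi:\cE_n\to\cE_n/\Fil^1\cong\bw^{-n}$ be the projection. The Kodaira--Spencer isomorphism $\bw^2\cong\Omega^1_X(\log Z)$ embeds $\bw^k$ in $\cV\otimes\Omega^1_X(\log Z)$, and we denote by $\iota$ this embedding divided by $n!$.

At a cusp, the Tate curve provides a basis $\omega,\eta$ of $\cE$ with
\begin{equation}\label{eq:Tate}
\omega^2=\frac{dq}q,\qquad\nabla\omega=-\eta\,\frac{dq}q,\qquad\nabla\eta=0.
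\end{equation}
We fix signs so that $\eta$ maps to $\omega^{-1}$ in $\cE/\bw$. With $e_i=\omega^i\eta^{n-i}/i!$ we have $\nabla e_i=-e_{i-1}\frac{dq}q$ and $\iota f=fe_n\frac{dq}q$. Every local section $y$ of $\bw^{-n}[1/p]$ has a unique lift $\jet(y)$ to $\cV$ whose derivative lies in the image of $\iota$, and $\nabla\jet(y)=\iota(\partial^{k-1}y)$. The differential operator $\jet$ preserves integrality if $p>n$, and at a cusp it is given by
\begin{equation}\label{eq:jet}
\jet(y)=\sum_{i=0}^n(\partial^iy)\,e_i.
\end{equation}
Since $\bw$ has positive degree, we have for every $p$
\begin{equation}\label{eq:vanishing}
H^0(X_\F,\bw^{-n})=0,\qquad H^1(X,\bw^n\otimes\Omega^1_X)=0.
\end{equation}

Let $\Sigma$ consist of $S$, the cusps, and the supersingular points, and let $U$ be the complement of $\Sigma$ in the $p$-adic completion of $X$. For $x\in\Sigma$, write the completed local ring as $\cO_x=W_x[[\tau]]$, with $W_x$ unramified over $W$. We call the point $\tau=0$ the \emph{center} of $x$. For $x\in Y$, the parameter $\tau$, and hence the center, may be chosen freely. At a cusp we normalize $\tau$ as we did $t$. Let $\cB_x$ be the $p$-adic completion of $\cO_x[1/\tau]$. A \emph{polar part} at $x$ is an element of $\cV\otimes(\cB_x/\cO_x)$.

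If $\omega,\eta$ is a basis of $\cE\otimes\cO_x$ with $\omega\in\bw$, then a polar part is uniquely $g=\sum g_i\,\omega^i\eta^{n-i}$, where the $g_i$ are series in negative powers of $\tau$. We use two valuations,
$$
v(g)=\min_iv(g_i),\qquad w(g)=\min_i\bigl(v(g_i)+i\bigr),
$$
and we use the same notation for sections over $\cB_x$ or $U$. They belong to the lattices $\cE_n$ and $\sum p^{-i}\Fil^i$, so they are independent of the basis. Up to scaling, the second lattice is the one introduced in \cite[\S2]{Scholl}. As $X_\F$ is integral, the valuation of a section over $U$ can be computed in any one of the rings $\cB_x$.

A \emph{local cocycle} at $x$ is a pair $(\alpha,g)$, consisting of $\alpha\in\cV\otimes\cB_x\,d\tau$ and a polar part $g$, such that
$$
\alpha-\nabla g\in\cV\otimes\cO_x\frac{d\tau}\tau.
$$
These form a group $\cC_x$, on which we put $v(\alpha,g)=\min\{v(\alpha),v(g)\}$. A \emph{cocycle} is a tuple $(\alpha,(g_x)_{x\in\Sigma})$ with $\alpha\in\Gamma(U,\cV\otimes\Omega^1)$ and $(\alpha,g_x)\in\cC_x$ for all $x$. The \emph{coboundary} $dG$ of $G\in\Gamma(U,\cV)$ consists of $\nabla G$ and the polar parts of $G$.

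The cohomology of a vector bundle on $X$ is computed by the map from its sections over $U$ to their polar parts. Hence, as in \cite[\S5]{KS}, the space $H$ of cocycles modulo coboundaries is the first de Rham cohomology of $\cV$ with logarithmic poles at the centers. Let $\cR_x$ be the fiber of $\cV$ at the center, taken modulo the image of the residue of $\nabla$ if $x$ is a cusp. The residues of the forms $\alpha-\nabla g_x$ give an exact sequence
\begin{equation}\label{eq:Gysin}
0\longrightarrow H_\emptyset\longrightarrow H\longrightarrow\bigoplus_{x\in\Sigma}\cR_x\longrightarrow0,
\end{equation}
where $H_\emptyset$ is Scholl's parabolic cohomology over $K_0$ (see \cite[\S4]{KS} and \cite[Lemma 3.1]{ALS}). Let $H_S\subset H$ be the subspace of classes whose residues vanish outside $S$.

\subsection{\texorpdfstring{$p$}{p}-adic Theory}

Let $\sigma$ be the Frobenius of the Witt vectors. Division by the canonical subgroup defines a $\sigma$-linear lift $\phi_0$ of Frobenius on the ordinary locus of the target of $\kappa$ \cite[Appendix 2]{Katz}. Since $\kappa$ is \'etale on $Y$, it lifts uniquely to $U$, and it extends to each $\cB_x$. The corresponding Frobenius $\Phi_0$ of $\cE$ preserves $\bw$, and at a cusp
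\begin{equation}\label{eq:canonical}
\phi_0(q)=q^p,\qquad\Phi_0\omega=p\omega,\qquad\Phi_0\eta=\eta.
\end{equation}
Consequently $\Phi_0$ preserves the image of $\iota$ and raises valuations on it by at least $k-1$. On $t$-expansions of weight $k$, the operator $\Phi_0^r$ is
$$
F=p^{r(k-1)}V,\qquad\text{where }(Vf)(t)=f(t^{p^r}).
$$

On $\cO_x$ we use the lift $\phi_x(\tau)=\tau^p$, with corresponding Frobenius $\Phi_x$. At a cusp it equals $\phi_0$. Both $\Phi_0$ and $\Phi_x$ map $\Fil^i$ into $p^i\cE_n$. Put $\epsilon=\phi_x(\tau)-\phi_0(\tau)\in p\cB_x$ and $\nabla_\tau=\nabla(d/d\tau)$. The two operators are related by Taylor's formula, which also defines a homotopy $h$:
\begin{equation}\label{eq:Taylor}
\Phi_x(s)=\sum_{l\geq0}\frac{\epsilon^l}{l!}\Phi_0(\nabla_\tau^ls),\qquad h(s\,d\tau)=-\sum_{l\geq1}\frac{\epsilon^l}{l!}\Phi_0(\nabla_\tau^{l-1}s).
\end{equation}
These series converge for every $p$. Indeed $\epsilon^l/l!$ is integral, and $\nabla_\tau^l$ tends to zero uniformly on $\cE_n\otimes\cB_x$ because the $p$-curvature is nilpotent. Termwise computation gives $\Phi_0-\Phi_x=h\nabla$ on sections and $\Phi_0-\Phi_x=\nabla h$ on $1$-forms. We define
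$$
\Phi(\alpha,g)=(\Phi_0\alpha,\ \Phi_xg+h\alpha).
$$
This is again a local cocycle, since
\begin{equation}\label{eq:logpart}
\Phi_0\alpha-\nabla(\Phi_xg+h\alpha)=\Phi_x(\alpha-\nabla g).
\end{equation}
The operator $\Phi$ does not lower $v$. It acts on cocycles, and $\Phi(dG)=d(\Phi_0G)$. We write $F=\Phi^r$ on cocycles and on $H$.

This is the usual \v Cech description of the crystalline Frobenius. To see this, one may replace the $\phi_x$ by a single lift on an affine neighborhood of $\Sigma$ which raises an equation of the centers to the $p$-th power. Doing so changes the second entry by a homotopy applied to the logarithmic form $\alpha-\nabla g$, and that term has no polar part.

The next estimate is the source of all our lower bounds. Note that $J(1)=\min_{i\geq k-1}v(p^i/i!)$.

\begin{lemma}\label{lem:key}
If $(\iota f,g)\in\cC_x$, then $v(\Phi(\iota f,g))\geq\min\{w(g),\ v(f)+J(1)\}$.
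\end{lemma}

\begin{proof}
We may assume $v(f)=0$. We have $v(\Phi_xg)\geq w(g)$ and $v(\Phi_0\iota f)\geq v(p^{n+1}/n!)\geq J(1)$. Write $\iota f=s\,d\tau$, so that $s\in\frac1{n!}\Fil^n$. The Leibniz rule gives $\nabla_\tau\Fil^i\subset\Fil^i+i\Fil^{i-1}$, and therefore
$$
\nabla_\tau^{l-1}s\in\sum_{i\geq\max\{0,\,n+1-l\}}\frac1{i!}\Fil^i.
$$
Thus $h(\iota f)$ is a sum of integral multiples of the numbers $p^{l+i}/(l!\,i!)$ with $l+i\geq k-1$. Each of these is divisible by $p^{l+i}/(l+i)!$.
\end{proof}

For the primes considered there, the following is contained in \cite[Proposition 4.4]{Scholl} and \cite[\S3]{ALS}.

\begin{prop}\label{prop:charpoly}
The characteristic polynomial of $F$ on $H_S$ is $P_S$.
\end{prop}

\begin{proof}
Since $\phi_x$ multiplies $d\tau/\tau$ by $p$, equation \eqref{eq:logpart} shows that $\Phi$ acts on $\cR_x$ as $p$ times the Frobenius of the fiber. Hence $F$ has characteristic polynomial $P_x(T^{\deg x})$ on $\cR_x$. By \eqref{eq:Gysin}, it suffices to show that its characteristic polynomial on $H$ is $P_\Sigma$.

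We use three standard facts, valid for all $p$. First, the residues of $\nabla$ are nilpotent, so $H$ is the rigid cohomology $H^1(U_\F,\cV)$, compatibly with Frobenius \cite{BC,Shiho}. Second, $H^i(U_\F,\cV)$ is dual to $H^{2-i}_c(U_\F,\cV)(k-1)$ \cite{Kedlaya}. Third, the $L$-function of $\cV$ on $U_\F$ is $\prod_i\det(1-TF\mid H^i_c)^{(-1)^{i+1}}$ \cite{ELS}. Here $H^0_c=0$ because $U_\F$ is affine. Also $H^2_c=0$, because a global horizontal section is $\jet(y)$ for a global section $y$ of $\bw^{-n}[1/p]$. So
$$
\det(1-p^{r(k-1)}F^{-1}T\mid H)=\prod_{x\in U_\F}\prod_{i=0}^n\bigl(1-\alpha_x^i\beta_x^{n-i}T^{\deg x}\bigr)^{-1}.
$$
By Grothendieck's trace formula and duality, the same identity holds for the first $\ell$-adic cohomology of $U_{\overline\F}$ with coefficients in the $n$-th symmetric power sheaf. The $\ell$-adic analogue of \eqref{eq:Gysin} shows that the characteristic polynomial on that space is $P_\Sigma$.
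\end{proof}

\section{Meromorphic modular forms and reduction of poles}\label{sec:meromorphic}

Here we complete $\iota f$ to a cocycle, keeping exact track of denominators. We begin at ordinary points, where everything can be written down.

Let $x\in Y$ be ordinary and put $\breve W=W(\overline\F)$. By Serre--Tate theory \cite[\S\S3--4]{KatzST}, the completed local ring over $\breve W$ is $\breve W[[Q-1]]$, and $\cE$ has a basis $\omega,\eta$ for which \eqref{eq:Tate} and \eqref{eq:canonical} hold with $Q$ in place of $q$. For $f$ in the $p$-adic completion of $\breve W((Q-1))$ with $p$ inverted, put
$$
\hat f(z)=\Res_{Q=1}\Bigl(Q^zf\,\frac{dQ}Q\Bigr)\qquad(z\in\Z_p),
$$
where $\Res$ extracts the coefficient of $dQ/(Q-1)$. We extend $\hat f$ by zero to $\Q_p$. For a meromorphic form this agrees with the definition in the introduction. This transform is familiar from the theory of $(\varphi,\Gamma)$-modules \cite{Colmez}. For a function $\varphi$ on $\Z_p$, we write $v(\varphi)=\inf_z v(\varphi(z))$ and
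$$
(\delta\varphi)(z)=\frac{\varphi(z)-\varphi(0)}z,
$$
extended by continuity to $z=0$. We let $\delta^l$ be the identity for $l\le0$.

\begin{lemma}\label{lem:transform}
With the center at $Q=1$, the following hold.
\begin{enumerate}
\item The map $f\mapsto\hat f$ is an isometry from polar parts onto continuous functions on $\Z_p$. It sends $Q(Q-1)^{-m-1}$ to $\binom zm$.
\item The transforms of $Q\frac{df}{dQ}$ and $\phi_0(f)$ are $-z\hat f(z)$ and $\sigma\hat f(z/p)$.
\item If $(\iota f,\sum g_ie_i)$ is a local cocycle, then $\hat g_i=(-\delta)^{k-1-i}\hat f$ for $0\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula in (1) is the binomial theorem. The functions $Q(Q-1)^{-m-1}$ form an orthonormal basis of the polar parts, so (1) follows from Mahler's theorem. The first formula in (2) is integration by parts. For the second, we may assume that $f$ is a polynomial in $(Q-1)^{-1}$. We then add up the residues of $Q^zf^\sigma(Q^p)\,dQ/Q$ at the $p$-th roots of unity. They cancel unless $p\mid z$, in which case each equals $\frac1p\sigma\hat f(z/p)$.

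For (3), put $g_{n+1}=f$. The cocycle condition says that $g_{i+1}-Q\frac{dg_i}{dQ}$ has at most a simple pole for $0\le i\le n$. This means that $\hat g_{i+1}+z\hat g_i$ is constant, that is, $\hat g_i=-\delta\hat g_{i+1}$.
\end{proof}

The next lemma explains the definition of $J$.

\begin{lemma}\label{lem:J}
We have
\begin{equation}\label{eq:Jdelta}
J(b)=\min\left\{v\!\left(\frac{p^i}{i!}\,\delta^{k-1-i}\binom zm\right):\ i\geq0,\ 0\le m<b\right\}.
\end{equation}
Moreover $J(b)=-(k-1)\log_pb+O_k(1)$, and \eqref{eq:Jclosed} holds if $p\geq k$.
\end{lemma}

\begin{proof}
For $m\geq1$ we have $\delta\binom zm=\frac1m\binom{z-1}{m-1}=\frac1m\sum_{a<m}(-1)^{m-1-a}\binom za$. Iterating, we find for $l\geq1$ that
$$
\delta^l\binom zm=\sum_{a<m}(-1)^{m-l-a}\bigl(\zeta_l(a,m)-\zeta_l(a,m-1)\bigr)\binom za.
$$
The binomial coefficients are orthonormal and $\zeta_l(a,a)=0$, so \eqref{eq:Jdelta} follows.

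Clearly $J(b)\geq-(k-1)\log_pb$. On the other hand, $\zeta_{k-1}(0,(k-1)p^\lambda)$ has a unique term of least valuation, namely $1/((k-1)!\,p^{(k-1)\lambda})$. This proves the asymptotic formula.

Now let $p\geq k$. Then $v(p^i/i!)$ equals $i$ for $i\le k-1$ and is at least $k-1$ afterwards. If $\lambda=0$, all the sums $\zeta_l(a,c)$ in \eqref{eq:J} are integral. They vanish for $l\geq b$, and $\zeta_l(0,l)$ is a unit for $l<b$. So $J(b)=\max\{0,k-b\}$, as claimed.

If $\lambda\geq1$, exactly $d$ positive integers below $b$ have valuation $\lambda$, and the others have smaller valuation. Hence every term in \eqref{eq:J} has valuation at least the right side of \eqref{eq:Jclosed}. If $d\geq k-1$, the bound is attained by $\zeta_{k-1}(0,(k-1)p^\lambda)$. Otherwise put $l=k-1-d\le p-2$ and consider $\zeta_{k-1}((p-1-l)p^{\lambda-1},dp^\lambda)$. Its terms of least valuation use all $d$ multiples of $p^\lambda$ and $l$ further multiples of $p^{\lambda-1}$. After scaling, their sum is congruent modulo $p$ to a unit times the coefficient of $T^l$ in
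$$
(1-T^{p-1})^{d-1}\prod_{i=1}^l(1-T/i).
$$
That coefficient is the unit $\pm1/l!$, so the bound is attained.
\end{proof}

We now pass from ordinary points to arbitrary ones, in the spirit of Dwork's transfer principle. Logarithmic bounds of this general kind go back to Dwork and Robba \cite{DR}. What matters here is the exact constant.

\begin{lemma}\label{lem:reduce}
Let $x\in Y$ and $b\geq1$. There is a unique polar part $g^{(b)}$ of finite order such that $(\iota(\tau^{-b}\omega^k),g^{(b)})\in\cC_x$, and $w(g^{(b)})\geq J(b)$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\nabla$ raises the order of a pole by exactly one. Write $\iota(\omega^k)=s\,d\tau$. Integration by parts shows that we may take the polar part of
\begin{equation}\label{eq:parts}
-\sum_{l=1}^{b-1}\frac{(l-1)!}{(b-1)!}\,\tau^{-l}\,\nabla_\tau^{b-1-l}s.
\end{equation}
By linearity, the inequality for all $b$ amounts to the following statement: every integral form with a pole of order at most $b$ at the center $u$ is completed to a local cocycle by a polar part $g$ of finite order with $w(g)\geq J(b)$. This statement depends only on $u$, and we prove it for all $u\in Y(\breve W)$.

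Suppose that $u$ has ordinary reduction. The relations \eqref{eq:Tate} are unchanged if $Q$ is replaced by $Q/Q(u)$, so parts (1) and (3) of Lemma~\ref{lem:transform} apply with center $u$. The transform $\hat f$ is then an integral combination of the $\binom zm$ with $m<b$. By \eqref{eq:Jdelta},
$$
w(g)=\min_{0\le i\le n}v\Bigl(\frac{p^i}{i!}\,\delta^{k-1-i}\hat f\Bigr)\geq J(b).
$$

In general, choose an affine neighborhood $Y_1$ of $x$ in $Y_{\breve W}$ with an \'etale coordinate $\tau_1$ and a basis $\omega,\eta$. For $u\in Y_1(\breve W)$ take $\tau=\tau_1-\tau_1(u)$. By \eqref{eq:parts}, each coefficient of $g^{(b)}$ is the value at $u$ of a fixed function in $\cO(Y_1)[1/p]$. These functions satisfy the required divisibility at all $u$ with ordinary reduction. The ordinary points are dense in the reduced special fiber, so the functions themselves are divisible by the required powers of $p$. The inequality therefore holds for every $u$.
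\end{proof}

Let $f$ be a meromorphic form whose poles reduce into $S$. It is a section of $\bw^k[1/p]$ over $U$. At $x\in\Sigma$, write its polar part as $\sum_{b\geq1}f_{x,b}\,\tau^{-b}\omega^k$. This series converges on an annulus, so $v(f_{x,b})$ grows at least linearly in $b$. We put
$$
g_x=\sum_{b\geq1}f_{x,b}\,g^{(b)}\quad(x\in Y),\qquad g_x=\jet(y_x)\quad(x\in Z),
$$
where at a cusp $y_x$ is the termwise $(k-1)$-fold primitive of the polar part. By Lemmas~\ref{lem:J} and \ref{lem:reduce}, these series converge, and we obtain a cocycle
$$
c(f)=(\iota f,(g_x)),\qquad\text{with components }c_x(f)=(\iota f,g_x)\in\cC_x.
$$

For a Laurent series $f=\sum a(m)t^m$, let $If=\sum_{m\neq0}(m/\nu)^{1-k}a(m)t^m$ be its formal Eichler integral. Then $IF=VI$, and $p\nmid\nu$. So \eqref{eq:main} says precisely that
\begin{equation}\label{eq:reform}
v(R(V)If)\geq\mu.
\end{equation}

\begin{prop}\label{prop:exists}
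Suppose that $R\in\Z[T]$ and $R(F)c(f)=dG$, and put $y=\pi G$. Then $G=\jet(y)$, and $R(V)If$ is the $t$-expansion of $y$ with its constant term removed. Such a $G$ exists for $R=P_S$. In particular, $P_S$ annihilates $f$.
\end{prop}

\begin{proof}
Since $\nabla G=R(\Phi_0^r)\iota f$ lies in the image of $\iota$, we have $G=\jet(y)$ and $R(F)f=\partial^{k-1}y$. Now apply $I$. If $x\notin S$, then $g_x=0$ and $\iota f$ is regular at $x$. So the class of $c(f)$ lies in $H_S$, where $P_S(F)=0$ by Proposition~\ref{prop:charpoly}. Finally, the $t$-expansion of a section over $U$ has bounded coefficients.
\end{proof}

\section{A local-global principle for the shift}\label{sec:localglobal}

We first justify Definition~\ref{def:shift}. The argument applies to any Laurent series over a finite extension of $\Q_p$.

\begin{lemma}\label{lem:independent}
The number $v(R(V)If)$ is the same for all $R$ which annihilate $f$. It does not change when $\F$ is enlarged.
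\end{lemma}

\begin{proof}
Let $y=\sum_{m\neq0}y_mt^m\neq0$ be bounded, and let $R=\sum A_iT^i$ be monic and integral. Choose $m$ with $|m|$ least such that $v(y_m)=v(y)$, and choose $i$ least such that $A_i$ is a unit. The coefficient of $t^{p^{ri}m}$ in $R(V)y$ has exactly one term of valuation $v(y)$. Hence $v(R(V)y)=v(y)$. If $R$ and $R'$ both annihilate $f$, it follows that
$$
v(R(V)If)=v(R(V)R'(V)If)=v(R'(V)If).
$$
Enlarging $\F$ replaces $V$ by a power of $V$, so the last claim is a special case.
\end{proof}

\begin{definition}\label{def:local}
For $c\in\cC_x$, the \emph{local shift} $j_x(c)$ is the supremum of the integers $\mu$ such that the orbit $\{\Phi^ac\}_{a\geq0}$ is finite modulo the local cocycles of valuation at least $\mu$. We put $j_x(f)=j_x(c_x(f))$.
\end{definition}

It is immediate that $j_x$ is unchanged when $\F$ is enlarged, and that
\begin{equation}\label{eq:formal}
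j_x(c+c')\geq\min\{j_x(c),j_x(c')\},\qquad j_x(c)=j_x(\Phi c)\geq v(\Phi c).
\end{equation}

\begin{theorem}\label{thm:localglobal}
For any choice of centers, $j_p(f)=\min_{x\in\Sigma}j_x(f)$.
\end{theorem}

\begin{proof}
Let $\mu\le\min_xj_x(f)$ be an integer. There are $a>a'$ such that $(F^a-F^{a'})c(f)$ has valuation at least $\mu$ at every $x\in\Sigma$. Put $R=(T^a-T^{a'})P_S$, and write $R(F)c(f)=dG$ and $y=\pi G$. All polar parts of $y$ then have valuation at least $\mu$. If $v(y)<\mu$, the reduction of $p^{-v(y)}y$ would be a nonzero section of $\bw^{-n}$ on all of $X_\F$, contrary to \eqref{eq:vanishing}. So $v(y)\geq\mu$, and Proposition~\ref{prop:exists} gives $j_p(f)\geq\mu$.

Conversely, write $P_S(F)c(f)=dG_1$, and put $R=(T-1)P_S$ and $G=(\Phi_0^r-1)G_1$. Then $R(F)c(f)=dG$. The expansion of $y=\pi G=(V-1)\pi G_1$ has no constant term, so $v(y)=j_p(f)$. Since $p^i/i!$ is integral, \eqref{eq:jet} gives $w(G)=v(y)$. Therefore
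$$
\Phi R(\Phi^r)\,c(f)=d(\Phi_0G)
$$
has valuation at least $j_p(f)$ at every $x$. The quotient of $\cC_x$ by the elements of valuation at least $j_p(f)$ is a torsion group, and we have shown that the image of $c_x(f)$ in it is killed by a monic polynomial in $\Z[\Phi]$. Its orbit thus lies in a finitely generated torsion group, and is finite. Hence $j_x(f)\geq j_p(f)$.
\end{proof}

\begin{cor}\label{cor:lower}
For $x\in\Sigma\cap Y$, we have
$$
j_x(f)\geq\min\Bigl\{v(f)+J(1),\ \min_{b\geq1}\bigl(v(f_{x,b})+J(b)\bigr)\Bigr\}.
$$
\end{cor}

\begin{proof}
Combine \eqref{eq:formal} with Lemmas~\ref{lem:key} and \ref{lem:reduce}.
\end{proof}

\section{Explicit local computations}\label{sec:local}

In this section we enlarge $\F$ whenever convenient. In particular, the points of $\Sigma$ are rational.

\subsection{The case of cusps and ordinary points}

\begin{prop}\label{prop:ordinary}
If $x$ is a cusp, then $j_x(f)=v(y_x)$. If $x$ is ordinary and its center is the canonical lift $Q=1$, then $j_x(f)=v(\psi_x)$.
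\end{prop}

\begin{proof}
Write $\Phi^ac_x(f)=(\iota f_a,g_a)$. We have $v(f_a)\to\infty$. By Lemma~\ref{lem:key} and \eqref{eq:formal},
\begin{equation}\label{eq:liminf}
j_x(f)\geq\liminf_{a\to\infty} w(g_a).
\end{equation}

At a cusp $h=0$, so $g_a=\jet(\phi_0^ay_x)$ and $w(g_a)=v(y_x)$. If $y_x\neq0$, the pole orders of $\pi g_a=\phi_0^ay_x$ modulo $p^{v(y_x)+1}$ tend to infinity. So the orbit is infinite modulo this power of $p$, which proves the first claim.

Let $x$ be ordinary. The function $\hat f$ on $\Z_p$ is a finite sum of polynomials times exponentials $Q(u)^z$, so it is analytic near $0$. Hence $\psi_x$ extends continuously to $\Q_p$, and it tends to $0$ as $|z|\to\infty$. By Lemma~\ref{lem:transform}(2), $\hat f_a(z)=p^{a(k-1)}\sigma^a\hat f(z/p^a)$. The Taylor coefficients of $\hat f_a$ in degrees at most $k-2$ therefore tend to zero with $a$, and
$$
\delta^{k-1}\hat f_a(z)=\sigma^a\psi_x(z/p^a)\qquad(z\in\Z_p).
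$$
For $0\le i\le n$, the function $\delta^{k-1-i}\hat f_a$ differs from $z^i\delta^{k-1}\hat f_a$ by a polynomial whose coefficients are among those Taylor coefficients. Lemma~\ref{lem:transform}(3) and \eqref{eq:liminf} now give $j_x(f)\geq v(\psi_x)$.

Suppose that $\psi_x\neq0$, and reduce modulo $p^{v(\psi_x)+1}$. For large $a$, the transform $\pm\sigma^a\psi_x(z/p^a)$ of $\pi g_a$ is a nonzero locally constant function on $\Z_p$. The supports of these functions shrink to $0$, so infinitely many of them are distinct. Hence $j_x(f)\le v(\psi_x)$.
\end{proof}

\subsection{The case of supersingular points which are not poles}

Lemma~\ref{lem:key} only gives $j_x(f)\geq v(f)+J(1)$ here. We improve this by a comparison with congruence subgroups.

\begin{lemma}\label{lem:Hecke}
If $N\geq5$ is prime to $p$, then every holomorphic cusp form $f$ on $X_1(N)$ over $W$ satisfies $j_p(f)\geq k-1$.
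\end{lemma}

\begin{proof}
By linearity and Lemma~\ref{lem:independent}, we may take $W=\Z_p$. The operators $T_p$ and $\langle p\rangle$ preserve the lattice of cusp forms with expansion in $\Z_p[[q]]$. From $T_p=U_p+F\langle p\rangle$ we get
$$
F^2(\langle p\rangle f)-F(T_pf)+p^{k-1}f=p^{k-1}\sum_{p\nmid m}a_f(m)q^m.
$$
Let $\mathbf f$ be a column vector of basis elements, and let $M_1,M_2$ be the matrices of $T_p,\langle p\rangle$. Applying $I$, we find that the entries of $(M_2V^2-M_1V+p^{k-1})I\mathbf f$ have valuation at least $k-1$. Multiply by the adjugate matrix. This gives \eqref{eq:reform} with $\mu=k-1$ for the monic polynomial $\det(M_2T^2-M_1T+p^{k-1})/\det M_2$.
\end{proof}

\begin{prop}\label{prop:supersingular}
If $x$ is supersingular and $f\in\bw^k\otimes\cO_x$, then $j_x(\iota f,0)\geq k-1$.
\end{prop}

\begin{proof}
We first show that the claim holds for all $f$ divisible by $\tau^m$, once $m$ is large enough. Write $\iota f=s\,d\tau$. There is an $l_0$, independent of $f$, such that the terms with $l>l_0$ in the series \eqref{eq:Taylor} for $h(\iota f)$ have valuation at least $k-1$. The remaining terms are combinations, with coefficients in $\phi_0(\tau^{m-l_0}\cO_x)$, of the finitely many sections
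$$
\frac{\epsilon^l}{n!\,l!}\,\Phi_0(\omega^i\eta^{n-i}).
$$
Modulo any fixed power of $p$, these sections have poles of finite order, while $\phi_0(\tau)^a=(\tau^p-\epsilon)^a$ vanishes to order at least $pa-O(1)$. So for large $m$ the polar part of $h(\iota f)$ has valuation at least $k-1$. Then $\Phi(\iota f,0)=(\iota f_1,g_1)$ with $v(f_1)\geq k-1$ and $w(g_1)\geq k-1$. Lemma~\ref{lem:key} and \eqref{eq:formal} give the claim for such $f$.

Now let $f$ be arbitrary. Choose $N'\geq5$ prime to $p$ and so large that $n\deg\bw>m$ on $X'=X_1(N')$. Choose a point $x'\in X'(\F)$ with the same elliptic curve as $x$. Both $\cO_x$ and $\cO_{x'}$ are the universal deformation ring of this curve. The objects $\cE,\nabla,\iota,\phi_0$, and $\Phi_0$ are determined by the universal deformation. Using the same parameter $\tau$ on both sides, we may thus identify $\cC_x$ with $\cC_{x'}$, compatibly with $\Phi$ and $v$.

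By our choice of $N'$, we have $H^1(X'_\F,\bw^n\otimes\Omega^1(-mx'))=0$. So there is a holomorphic cusp form $f'$ on $X'$ over $W$ with $f'\equiv f\pmod{\tau^m}$. Theorem~\ref{thm:localglobal} for $X'$ and Lemma~\ref{lem:Hecke} give
$$
j_{x'}(\iota f',0)\geq j_p(f')\geq k-1.
$$
The first paragraph applies to $f-f'$, and \eqref{eq:formal} completes the proof.
\end{proof}

\subsection{\texorpdfstring{The case $p>k$}{The case p>k}}

For such primes, a computation modulo $p$ determines when Lemma~\ref{lem:key} is sharp. Let $\bar f$ be the reduction of $p^{-v(f)}f$.

\begin{prop}\label{prop:large}
Let $p>k$ and $x\in\Sigma\cap Y$, and put $\mu_x=\min\{w(g_x),v(f)+k-1\}$. Then $j_x(f)\geq\mu_x$. If $j_x(f)>\mu_x$, then $w(g_x)>\mu_x$, the form $\bar f$ is regular at $x$, and $\bar f$ vanishes at $x$ if $x$ is supersingular.
\end{prop}

\begin{proof}
As $J(1)=k-1$, the inequality follows from Lemma~\ref{lem:key}. Scale $f$ so that $\mu_x=0$, and assume that $j_x(f)>0$.

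Choose a basis $\omega,\eta$ with $\eta\mapsto\omega^{-1}$, and use it to regard the values of $\pi$ as functions. We also write $\pi$ for the projection $\cE\to\cE/\bw$. We have $\omega^2=\rho\,d\tau$ and $\pi\nabla_\tau\omega=-\rho$ for a unit $\rho$. Let $\sA,\sB\in\F[[\tau]]$ be the reductions of $\pi\Phi_x\eta$ and $\pi\Phi_x\omega/p$. Thus $\sA$ is the Hasse invariant. It has a simple zero if $x$ is supersingular, and is a unit otherwise.

\emph{Step 1.} The local cocycle $\Phi c_x(f)$ is integral. Let $\Theta\in\F((\tau))$ be the reduction of $\pi(\Phi_xg_x+h\iota f)$. We claim that $\Theta$ is regular. If $(\alpha,g)$ is any integral local cocycle, then
$$
\pi(\Phi_xg+h\alpha)\equiv\sA^n(\pi g)^p\pmod p.
$$
So if $\pi g$ has a pole of order $a\geq1$ modulo $p$, then $\Phi$ produces a pole of order at least $pa-n>a$. A pole of $\Theta$ would therefore make the orbit infinite modulo $p$, contrary to $j_x(f)>0$.

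\emph{Step 2.} We compute $\Theta$. Write $g_x=\sum g_i\omega^i\eta^{n-i}$ and $f=f_0\omega^k$. Let $\gamma_i\in\F((\tau))$ be the reduction of $p^ig_i$ for $i\le n$, and let $\gamma_{n+1}$ be that of $p^{n+1}f_0/(n+1)!$. Then $\pi\Phi_xg_x$ reduces to $\sum_{i\le n}\gamma_i^p\sB^i\sA^{n-i}$.

Now consider the series \eqref{eq:Taylor} for $\pi h\iota f$, where $s=f_0\rho\,\omega^n/n!$. The terms with $l\le n$ vanish, since $\Phi_0$ preserves $\Fil^1$. The terms with $l\geq k$ vanish modulo $p$, since $v(p^l/l!)\geq k$ for $p>k$. For $l=n+1$ we use $\pi\nabla_\tau^ns=(-1)^nf_0\rho^{n+1}$, and we find that $\pi h\iota f$ reduces to $\gamma_{n+1}^p(-\rho^p\epsilon/p)^{n+1}\sA^n$. The first formula in \eqref{eq:Taylor}, applied to $\omega$, gives $\sB\equiv(-\rho^p\epsilon/p)\sA$. Altogether,
\begin{equation}\label{eq:Theta}
\sA\Theta=\sum_{i=0}^{n+1}\gamma_i^p\,\sB^i\sA^{n+1-i}.
\end{equation}

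\emph{Step 3.} We claim that $\F\sA+\F\sB$ has a basis of vanishing orders $0$ and $1$. The sections $\Phi_x\omega/p$ and $\Phi_x\eta$ form a basis of $\cE\otimes\cO_x$, because $\det\Phi_x$ has valuation one. Their derivatives are $\tau^{p-1}\Phi_x\nabla_\tau\omega$ and $p\tau^{p-1}\Phi_x\nabla_\tau\eta$, which vanish at $x$. Modulo $p$, one constant linear combination of the two sections has the value $\eta$ at $x$, and its image under $\pi$ has order $0$. Another, say $a\omega+a'\eta$, has the value $\omega$ at $x$. The vanishing of its derivative gives $da'/d\tau=\rho\neq0$ at $x$, so $a'$ has order $1$.

\emph{Step 4.} By Step 3, the monomials $\sB^i\sA^{n+1-i}$ are related by an invertible constant matrix to series $s_0,\dots,s_{n+1}$ with $\ord s_i=i$. Since $\F$ is perfect, \eqref{eq:Theta} becomes $\sA\Theta=\sum\tilde\gamma_i^ps_i$, where the $\tilde\gamma_i$ are related to the $\gamma_i$ by an invertible constant matrix. As $n+1<p$, the nonzero summands have distinct orders, and $\tilde\gamma_i^ps_i$ has a pole whenever $\tilde\gamma_i$ does. By Step 1, all the $\gamma_i$ are therefore regular.

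For $i\le n$, the series $\gamma_i$ involves only negative powers of $\tau$, so it is zero. Hence $w(g_x)>0$ and $v(f)=1-k$, and $\gamma_{n+1}\omega^k$ is a nonzero constant multiple of $\bar f$. So $\bar f$ is regular. Finally $\Theta=\gamma_{n+1}^p\sB^{n+1}/\sA$. If $x$ is supersingular, then $\sB$ is a unit by Step 3, and the regularity of $\Theta$ forces $\gamma_{n+1}$ to vanish at $x$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:exact}, \ref{thm:ordinary} and Corollaries \ref{cor:holomorphic}, \ref{cor:Zhang}}\label{sec:proofs}

We first allow coefficients in a finite extension $L$ of $K_0$. A form over $L$ is an $L$-linear combination of forms over $K_0$ whose poles reduce into $S$. So $P_S$ annihilates it by Proposition~\ref{prop:exists}. To compute shifts, we may enlarge $\F$ by Lemma~\ref{lem:independent}. We may thus assume that the points of $\Sigma$ are rational and that $L/K_0$ is totally ramified, with uniformizer $\varpi$. Write $f=\sum_{i<[L:K_0]}\varpi^if_i$ with $f_i$ defined over $K_0$.

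Each of $j_p(f)$, $v(f)$, $v(f_{x,b})$, $v(c_{x,b})$, $v(y_x)$, and $v(\psi_x)$ is the valuation of an expression which is linear in $f$ and defined over $\breve W[1/p]$. Its value at $f$ is therefore the minimum over $i$ of $v(\varpi^i)$ plus its value at $f_i$. Hence all our inequalities between minima of these quantities extend from $K_0$ to $L$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have just seen that $P_S$ annihilates $f$. If $S\subset Y$, the cusps have infinite local shift by Proposition~\ref{prop:ordinary}. Theorem~\ref{thm:localglobal} and Corollary~\ref{cor:lower} then give, for $v(f)\geq0$,
\begin{equation}\label{eq:lower}
j_p(f)\geq\min\Bigl\{J(1),\ \min_{x\in S,\ m\geq1}\bigl(v(f_{x,m})+J(m)\bigr)\Bigr\}.
\end{equation}

For (1), take the poles as centers. Then $f_{x,m}$ is integral, and it vanishes for $m>b$. For (2), take any centers. Near $x$, the form $f$ is an integral power series divided by at most $b$ factors $\tau-\tau(u)$, with $v(\tau(u))\geq1/e$. Hence all $f_{x,m}$ are integral, and $v(f_{x,b+l})\geq l/e$. In both cases the claim follows from \eqref{eq:lower}.

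We turn to (3). Fix an ordinary point $x$. We claim that for every $b$ there are $\xi\in1+p\breve W$, $0\le m<b$, and $z_0\in\Z_p\setminus\{0\}$ such that
\begin{equation}\label{eq:bad}
v\Bigl(\delta^{k-1}\Bigl(\xi^z\binom zm\Bigr)\Big|_{z=z_0}\Bigr)\le J(b).
\end{equation}
If we formally put $\xi=\exp(pT)$, then
$$
\delta^{k-1}\Bigl(\xi^z\binom zm\Bigr)=\sum_{i\le k-2}\frac{p^iT^i}{i!}\,\delta^{k-1-i}\binom zm+\sum_{i\geq k-1}\frac{p^iT^i}{i!}\,z^{i-k+1}\binom zm.
$$
By \eqref{eq:Jdelta}, we can choose $m$ and $z=z_0$ so that the least valuation of a coefficient of this series in $T$ is $J(b)$. (If the minimum in \eqref{eq:Jdelta} occurs for $i\geq k-1$, take $m=0$ and $z_0=1$.) The substitution $T=p^{-1}\log(1+pT')$ is an automorphism of the ring of power series over $\Z_p$, so it preserves this least valuation. The resulting series is a polynomial in $\log(1+pT')$ and $(1+pT')^{z_0}$. Thus its coefficients tend to zero, and it computes the quantity in \eqref{eq:bad} for $\xi=1+pT'$. Since $\overline\F$ is infinite, its value at some $T'\in\breve W$ has valuation $J(b)$. This proves the claim.

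The condition \eqref{eq:bad} is open in $\xi$, so we may assume that the point $u$ with $Q(u)=\xi$ is algebraic. Put $Q'=Q/\xi$. The integral polar part of $Q'(Q'-1)^{-m-1}$ has transform $\xi^z\binom zm$. By \eqref{eq:vanishing}, it is the polar part of a section of $\bw^n\otimes\Omega^1_X(bu)$ over $\breve W$. The module of such sections is generated by forms over $\overline\Q$. By linearity, one of these generators $f$ has $v(\psi_x(z_0))\le J(b)$. Theorem~\ref{thm:localglobal} and Proposition~\ref{prop:ordinary} give $j_p(f)\le J(b)$, so equality holds in (1).

For the bound in (2), choose $l$ attaining the minimum, and choose $\xi,m,z_0$ as in \eqref{eq:bad} with $b+l$ in place of $b$. Write $m=m_0+l_0$ with $0\le m_0<b$ and $0\le l_0\le l$. For $T\in\breve W$, the function
$$
Q'(Q'-1)^{-m_0}(Q'-1-p^{1/e}T)^{-1}\quad\text{has transform}\quad\sum_{i\geq0}p^{i/e}T^i\,\xi^z\binom z{m_0+i}.
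$$
By Lemma~\ref{lem:J} we may apply $\delta^{k-1}$ termwise. At $z=z_0$ we obtain a series in $T$ whose coefficients tend to zero, and whose coefficient of $T^{l_0}$ has valuation at most $l/e+J(b+l)$. The same bound therefore holds for its value at some $T\in\breve W$. The poles have total order at most $b$ and are defined over $\breve W[p^{1/e}]$, and we may again move them slightly to make them algebraic. We conclude as in the previous paragraph.
\end{proof}

\begin{remark}
The congruences in \cite{ALS} are stated for $s\geq1$. This makes no difference to (3). Indeed, for $R=P_S$ and $p\nmid m$, the left side of \eqref{eq:main} at $s=0$ is $P_S(0)a_f(m)$, which has valuation at least $k(k-1)/2>J(1)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may assume that $f$ is defined over $K_0$. Put $\mu=\min\{v(f)+k-1,\min_xw(g_x)\}$. At a cusp, $w(g_x)=v(y_x)=j_x(f)$. So Theorem~\ref{thm:localglobal} and Proposition~\ref{prop:large} give $j_p(f)\geq\mu$.

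Suppose that $j_p(f)>\mu$. Then $j_x(f)>\mu$ for all $x$, and the same results show that $w(g_x)>\mu=v(f)+k-1$ for all $x$. It follows that $\bar f$ is regular at the cusps. By Proposition~\ref{prop:large}, it is a nonzero section of $\bw^k$ on $X_\F$ which vanishes at all supersingular points. It is thus divisible by the Hasse invariant, which has weight $p-1\geq k$. This forces $p=k+1$ and makes $\bar f$ a constant multiple of the Hasse invariant. Then $\bar f$ vanishes at no cusp, contrary to our assumption. Hence $j_p(f)=\mu$.

It remains to express $w(g_x)$, for $x\in S\cap Y$, in terms of \eqref{eq:decomp}. By the uniqueness in Lemma~\ref{lem:reduce}, applied to each power of $\tau$, we have an equality of polar parts
$$
g_x=\jet(y_x)+\sum_{b=2}^{k-1}c_{x,b}\,g^{(b)}.
$$
For $2\le b\le k-1$, formula \eqref{eq:parts} shows that $g^{(b)}$ is integral, that it lies in $\Fil^{k-b}$, and that its image modulo $\Fil^{k-b+1}$ is a unit times $\tau^{-1}$. In particular $y_x=\pi g_x$, which also shows that the termwise reduction in \eqref{eq:decomp} converges. The minimum defining $w$ is attained only at $i=0$ for $\jet(y_x)$, and only at $i=k-b$ for $g^{(b)}$. These indices are distinct, so there is no cancellation, and
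$$
w(g_x)=\min\Bigl\{v(y_x),\ \min_{2\le b\le k-1}\bigl(v(c_{x,b})+k-b\bigr)\Bigr\}.
$$
Finally $v(c_{x,1})\geq\min\{v(f),v(y_x)\}$, so including $b=1$ does not change $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary} and Corollary~\ref{cor:holomorphic}]
Take the canonical lifts as centers at the ordinary points of $S$. The theorem then follows from Theorem~\ref{thm:localglobal} and Propositions~\ref{prop:ordinary} and \ref{prop:supersingular}. The corollary is the case $S=\emptyset$. If $K=\Q$ and $\dim S_k(X)=1$, then $P_\emptyset(0)=\pm p^{k-1}$, and we obtain \eqref{eq:ASD} on dividing \eqref{eq:main} by this number.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Zhang}]
Regard $f=g/(j-j(C))^b$ as a form on $X(N)$ over $\Z_p$, where $N\in\{3,4\}$ is prime to $p$. By the assumptions on $j(C)$, the fiber of $j$ above $j(C)$ is \'etale over $\Z_p$. So Theorem~\ref{thm:main}(1) gives $j_p(f)\geq J(b)$.

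Let $\mathcal N_\mu$ be the group of Laurent series $y$ in $q$ with $v(Iy)\geq\mu$. It is stable under $F$, $U_p$, and all Hecke operators. The operator $F$ commutes with $T_\ell$ for $\ell\neq p$. We also have $T_p=U_p+F$ and $(U_pF-FU_p)y\in\mathcal N_{k-1}$ for integral $y$. It follows that for every $R\in\Z[T]$,
\begin{equation}\label{eq:commute}
R(F)\mathcal Tf\equiv\mathcal TR(F)f\pmod{\mathcal N_{k-1}}.
\end{equation}
Taking $R=P_S$ and using $J(b)\le k-1$, we get $j_p(\mathcal Tf)\geq J(b)$.

Next we show that $P_C(T)=\prod_{i=0}^n(T-p\alpha^i\beta^{n-i})$ annihilates $\mathcal Tf$. Take the poles as centers. Since $f$ has level one, its residues all come from one element of $\Sym^nH^1_{\mathrm{dR}}(C/\Q_p)$, and so they are killed by $P_C(F)$. The class of $P_C(F)c(f)$ therefore lies in $H_\emptyset$. By the functoriality of Frobenius, it is invariant under the covering group of $X(N)\to X(1)$. By \cite[\S5]{KS} and averaging, it is the class of a weakly holomorphic form $f'$ of level one with vanishing constant term. As in Proposition~\ref{prop:exists}, the series $I(P_C(F)f-f')$ is then bounded.

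By the Eichler--Shimura isomorphism, the space of such forms $f'$ modulo the image of $\partial^{k-1}$ is isomorphic over $\mathbb C$, as a Hecke module, to two copies of $S_k(\SL_2(\Z))$ (see \cite{BH}). So $\mathcal Tf'$ lies in the image of $\partial^{k-1}$ on weakly holomorphic forms, and $I\mathcal Tf'$ is bounded. Now \eqref{eq:commute} shows that $P_C$ annihilates $\mathcal Tf$.

By Lemma~\ref{lem:independent}, $P_C(F)\mathcal Tf\in\mathcal N_{J(b)}$. Since $\alpha\beta=p$, we have $P_C(F)=\pm p^{k(k-1)/2}\sum_iB_iV^i$, and the corollary follows.
\end{proof}

\section{Examples and Related Discussions}\label{sec:examples}

\subsection{Zhang's Conjecture at 2 and 3}\label{subsec:Zhang}

The curve
$$
C:\quad y^2+xy=x^3+\frac{36}{1717}x+\frac1{1717}
$$
has $j(C)=11$ and discriminant $-11^2/1717^3$. It therefore satisfies the hypotheses of \eqref{eq:Zhang} at $p=2$ and $p=3$. For $f=E_4/(j-11)$, the congruence \eqref{eq:Zhang} is equivalent to $j_p(f)\geq3$.

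For $p=2$, the failure can be checked by hand. Modulo $(64,q^8)$, we have
$$
q(j-11)\equiv1+29q+20q^2+2q^4+24q^6,\qquad E_4\equiv1-16(q+q^2+q^4+2q^5).
$$
So $a(1),\dots,a(8)$ are congruent to $1,19,53,3,51,55,7,27$ modulo $64$. The curve is ordinary at $2$, so $\alpha+\beta=\pm1$ and $\sum B_iT^i=1+T-2T^2-8T^3$. We find
$$
a(8)+a(4)-2a(2)-8a(1)\equiv48\pmod{64}.
$$
The conjecture predicts divisibility by $2^6$. The exact power is $2^4$, which is the modulus given by Corollary~\ref{cor:Zhang}.

For $p=3$, the canonical lift of the reduction of $C$ has complex multiplication by $\Z[\sqrt{-2}]$ and $j$-invariant $8000$. Since $v(8000-11)=1$, the Serre--Tate parameter $\xi$ of $C$ satisfies $v(\xi-1)=1$. The pole is simple and its residue is a unit $\gamma$, so $\hat f(z)=\gamma\xi^z$. As $z\to0$, the function $\psi_x(z)$ tends to $\gamma(\log\xi)^3/6$, which has valuation $2$. Theorem~\ref{thm:ordinary} gives $j_3(f)\le2$, and Theorem~\ref{thm:main} gives $j_3(f)\geq2$. So the correct modulus is $3^{3s-4}$ rather than $3^{3s-3}$.

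\subsection{Remaining Questions}

We do not treat primes dividing $M$. For $p\nmid M$, Theorem~\ref{thm:main} settles the worst case, and Theorem~\ref{thm:localglobal} expresses the shift of every individual form in local terms. When $p\le k$, however, we have only lower bounds for the terms at supersingular points, namely Corollary~\ref{cor:lower} and Proposition~\ref{prop:supersingular}. A supersingular analogue of \eqref{eq:psi} would extend Theorem~\ref{thm:exact} to these primes. We do not know such a formula.

\end{document}
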